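\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\bN}{\mathbf N}
\newcommand{\bW}{\mathbb W}
\newcommand{\ve}{\varepsilon}

\title{Recursive Optimal Control of Stochastic Differential Systems Reflected in a Nonsmooth Domain}
\author{Claude}
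\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Tang proved that the value function of a recursive control problem for a diffusion reflected in a convex $C^2$ domain is the unique viscosity solution of a Hamilton--Jacobi--Bellman equation with a nonlinear Neumann condition. We give a necessary and sufficient condition for this theorem to hold in a class of nonsmooth domains that contains all bounded convex domains. The condition is satisfied whenever the noise has rank at least two across each edge and corner. In particular, the theorem holds for uniformly elliptic systems in every bounded convex domain, with a merely continuous boundary cost. It fails in a square for a noise of rank one. For polytopes and state-independent volatilities we obtain an exact algebraic criterion.
\end{abstract}

\section{Introduction}

Let $D=\{\phi>0\}$ be a nonempty bounded subset of $\R^d$, where $\phi$ is semiconcave and its superdifferential $\partial\phi(x)$ does not contain $0$ when $\phi(x)=0$. Every bounded $C^{1,1}$ domain has this form. So does every bounded convex domain: take for $\phi$ one minus its gauge about an interior point. The inward normal cone at $x\in\partial D$ is $N(x)=[0,\infty)\,\partial\phi(x)$. We call $x$ \emph{singular} if $N(x)$ is not a half-line. A unit normal is \emph{extreme} if it spans an extreme ray of $N(x)$. The singular points may be dense in $\partial D$.

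A controller chooses a process $u$ with values in a metric space $U$ and steers the system
\begin{equation}\label{sde}
dX_s=b(s,X_s,u_s)\,ds+\sigma(s,X_s,u_s)\,dB_s+\nu_s\,dK_s,\qquad X_s\in\bar D .
\end{equation}
Here $K$ is continuous and increasing, and $dK$-almost everywhere $X_s\in\partial D$ and $\nu_s$ is a unit vector of $N(X_s)$. The payoff is given by the generalized backward stochastic differential equation (GBSDE)
\begin{equation}\label{bsde}
-dY_s=f(s,X_s,Y_s,Z_s,u_s)\,ds+g(s,X_s,\nu_s,Y_s)\,dK_s-Z_s\cdot dB_s,\qquad Y_T=\Phi(X_T).
\end{equation}
The value $W(t,x)$ is the essential supremum of $Y_t$ over all controls when $X_t=x$. The corresponding Hamilton--Jacobi--Bellman (HJB) equation is
\begin{equation}\label{hjb}
\begin{cases}
\partial_tW+H(t,x,W,DW,D^2W)=0,&t<T,\ x\in D,\\
\nu\cdot DW+g(t,x,\nu,W)=0,&t<T,\ x\in\partial D,\ \nu\in N(x),\ |\nu|=1,\\
W(T,x)=\Phi(x),&x\in\bar D,
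\end{cases}
\end{equation}
where
\[
H(t,x,y,p,A)=\sup_{u\in U}\Big\{\tfrac12\tr(\sigma\sigma^T(t,x,u)A)+b(t,x,u)\cdot p+f(t,x,y,\sigma^T(t,x,u)p,u)\Big\}.
\]
Our aim is to determine when $W$ is the unique viscosity solution of \eqref{hjb}.

Reflected equations in such domains were solved by Lions and Sznitman \cite{LS} and Saisho \cite{Sa}. Pardoux and Zhang \cite{PZ} introduced GBSDEs to represent solutions of semilinear Neumann problems. Li and Tang \cite[Theorem 4.1]{LT} proved that $W$ is the unique viscosity solution of \eqref{hjb} when $D$ is convex and $C^2$ and $g=g(t,x,y)$ is of class $C^{1,2,2}$. Xiao and Tian \cite{XT} treated games in smooth nonconvex domains. Buckdahn, Li and Li \cite{BLL} treat games with random coefficients; their estimates for $X$ allow corners, but their continuity estimate for $K$ requires a $C^{1,1}$ boundary. Garrido, Silva and Vilches \cite{GSV} characterize the value function in nonsmooth, even moving, prox-regular sets when the cost is not recursive and $g=0$. See also \cite{BGJ} for the homogeneous condition in convex domains.

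On the analytic side, comparison for inhomogeneous Neumann conditions is classical when the normal is single-valued; see Barles \cite{Ba}, and \cite[Theorem 7.5]{CIL} for $C^1$ domains with exterior balls. Dupuis and Ishii \cite{DI1,DI2} allow nonsmooth domains with one smooth oblique field, or with finitely many faces, each carrying its own boundary condition; see also \cite{IK}. The latter setting corresponds to paying separately for the push of each face. At a corner this differs from paying for the total variation $K$, which need not depend continuously on the driving path. Reiman and Williams \cite{RW} showed that the pushing processes of a nondegenerate reflected Brownian motion in an orthant do not charge intersections of faces; see \cite{KR} for piecewise smooth domains.

Our main result, Theorem \ref{main}, gives a necessary and sufficient condition on $(D,b,\sigma)$ for the conclusion of Li and Tang to hold for all costs. The condition, called (E), says that generalized occupation measures of \eqref{sde} use only extreme normals. The boundary cost need only be continuous at the extreme normals.

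Condition (E) can be checked pointwise. Let $V(x)$ be the linear span of $N(x)$, let $\Pi_x$ be the orthogonal projection onto $V(x)$, and let
\[
N^*(x)=\{e\in V(x):\ e\cdot\nu\ge0\text{ for all }\nu\in N(x)\}
\]
be the cross-section of the tangent cone. Let $\mathcal M(t,x)$ be the closure of $\{\Pi_x\sigma(t,x,u):u\in U\}$. Let $\cR(t,x)$ be the set of unit vectors $e\in N^*(x)$ such that some matrix in $\mathcal M(t,x)$ has range $\R e$. We prove in Theorem \ref{pointwise} that (E) follows from

\medskip
\noindent\textbf{(P)} For every $t$ and every singular $x$: (a) $0\notin\mathcal M(t,x)$; (b) every unit normal at $x$ that lies in the convex cone generated by $\cR(t,x)$ is extreme.
\medskip

\noindent
Condition (P) holds if all matrices in $\mathcal M(t,x)$ have rank at least two at singular points, and it places no restriction at other points. For a polytope and $\sigma=\sigma(u)$, it is also necessary if all drifts are allowed. Without such a condition the theorem fails even for $g=1$ and $f=\Phi=0$: there can be a continuum of continuous solutions, and $W$ can be discontinuous (Examples \ref{ex1} and \ref{ex2}).

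The proof in \cite{LT} rests on the continuity of $K$ in the initial point, which is not available here. We instead compare two deterministic envelopes of the value, in the spirit of the stochastic Perron method of Bayraktar and S\^\i rbu \cite{BS}. The comparison principle uses a small corrector which makes $g$ almost linear in $\nu$. We obtain it by duality with occupation measures, an idea going back to Fleming and Vermes \cite{FV}; see \cite{KS} for measures with a singular part. Finally, we determine the directions in which reflection can act at singular points (Proposition \ref{walsh}). They are the ones suggested by Walsh's diffusion on a union of rays \cite{Wa}. This step uses Zaj\'\i\v cek's description \cite{Za} of the singularities of convex functions.

Section 2 collects preliminaries. Section 3 formulates the problem and proves the dynamic programming principle (DPP). Section 4 contains the results on \eqref{hjb}. The analysis of singular points is in the Appendix.

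\section{Preliminaries}

Our standing assumption on the domain is the following.

\medskip
\noindent\textbf{(H2.1)} $D=\{\phi>0\}$ is nonempty and bounded, $\phi-C|x|^2$ is concave on $\R^d$ for some $C$, and $0\notin\partial\phi(x)$ whenever $\phi(x)=0$.
\medskip

The sets $\partial\phi(x)$ are nonempty, convex and compact, and they depend upper semicontinuously on $x$. For $p\in\partial\phi(x)$ we have $\phi(y)\le\phi(x)+p\cdot(y-x)+C|y-x|^2$. If $\phi(x_0)=0$, there are vectors $e$ with $p\cdot e>1$ on $\partial\phi(x_0)$, and each of them satisfies
\begin{equation}\label{trans}
\phi(x+se)\ge\phi(x)+s\quad\text{for $x$ near $x_0$ and small $s\ge0$}.
\end{equation}
Hence $\partial D=\{\phi=0\}$. Each $N(x)$ is a closed convex cone containing no line, so it is generated by its extreme rays. The set $\bN=\{(x,\nu):x\in\partial D,\ \nu\in N(x),\ |\nu|=1\}$ is compact, and there is $c_0>0$ such that
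\begin{equation}\label{ball}
\nu\cdot(y-x)\ge-c_0|y-x|^2,\qquad (x,\nu)\in\bN,\ y\in\bar D .
\end{equation}
By \eqref{trans} and duality of cones,
\begin{equation}\label{fermat}
D\varphi(x)\in N(x)\quad\text{if $\varphi\in C^1$ has a local minimum on $\bar D$ at $x\in\partial D$.}
\end{equation}
Let $\bN_e\subset\bN$ be the set of extreme normals. A unit normal $\nu$ at $x$ is not extreme exactly when
\begin{equation}\label{nonext}
\nu=\alpha_1\nu_1+\alpha_2\nu_2\quad\text{with }(x,\nu_i)\in\bN,\ \alpha_i\ge0,\ \alpha_1+\alpha_2>1 .
\end{equation}
Thus $\bN\setminus\bN_e$ is $\sigma$-compact. We put
\[
Q=[0,T]\times\bar D,\qquad S=[0,T]\times\bN,\qquad S_e=[0,T]\times\bN_e .
\]
We write $\|\cdot\|$ for the supremum norm on $Q$, and $C^2$ for $C^2(\R^{1+d})$.

\begin{lemma}\label{ell}
For every $\eta>0$ there is $\ell\in C^\infty(\R^d)$ with $|\ell|\le\eta$ on $\bar D$ and $\nu\cdot D\ell(x)\ge1$ on $\bN$.
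\end{lemma}

\begin{proof}
Let $d_r=\dist(\cdot,\{\phi\ge r\})$. By \eqref{trans} and compactness, $d_r\le Cr$ on $\bar D$ for small $r$. At almost every $x'$ the gradient of $-d_r^2$ is $2(y-x')$, where $y$ is a nearest point of $\{\phi\ge r\}$. If $x\in\partial D$, $p\in\partial\phi(x)$ and $|x'-x|\le r^2$, then for small $r$
\[
p\cdot(y-x')\ge r-C|y-x|^2-|p|r^2\ge r/2 .
\]
Mollify $-d_r^2$ at scale $r^2$ and multiply by $M/r$, where $M$ bounds $|p|$ over $\partial D$. The result satisfies $\nu\cdot D\ell\ge1$ on $\bN$ and $|\ell|\le Cr$ on $\bar D$.
\end{proof}

Let $B$ be an $n$-dimensional Brownian motion with augmented natural filtration $(\F_s)$. All stopping times take values in $[0,T]$. We use the following result of \cite[Theorem 1.6]{PZ}; see also \cite[Lemma 2.1]{LT}.

\begin{lemma}\label{pz}
Let $A$ be continuous, adapted and increasing, with $A_0=0$ and $Ee^{\lambda A_T}<\infty$ for all $\lambda$. Let $\xi$ be bounded and $\F_T$-measurable. Let $\tilde f(s,y,z)$ and $\tilde g(s,y)$ be progressively measurable, uniformly Lipschitz in $(y,z)$, and bounded at $(y,z)=0$. Then the equation
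\[
-dY_s=\tilde f(s,Y_s,Z_s)\,ds+\tilde g(s,Y_s)\,dA_s-Z_s\cdot dB_s,\qquad Y_T=\xi,
\]
has a unique adapted solution with $E[\sup_s|Y_s|^2+\int_0^T|Z_s|^2ds]<\infty$.
\end{lemma}

\section{Formulation of the problem and related DPP}

All coefficients are Borel measurable. We assume:

\medskip
\noindent\textbf{(H3.1)} The maps $b:Q\times U\to\R^d$ and $\sigma:Q\times U\to\R^{d\times n}$ are bounded. They are Lipschitz in $x$ and continuous in $t$, uniformly in the other variables.

\medskip
\noindent\textbf{(H3.2)} (i) $\Phi\in C(\bar D)$.

(ii) $f(t,x,0,0,u)$ is bounded, and for fixed $(x,y,z)$ the function $f$ is continuous in $t$, uniformly in $u$. For a modulus of continuity $\omega$ and a constant $L$,
\[
|f(t,x,y,z,u)-f(t,x',y',z',u)|\le\omega(|x-x'|)+L|y-y'|+L|z-z'| .
\]

(iii) $g:S\times\R\to\R$ is $L$-Lipschitz in $y$, bounded at $y=0$, and continuous at every point of $S_e\times\R$.
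\medskip

Uniformity in $u$ of the continuity in $t$ makes $H$ continuous. It is not listed in \cite{LT}, but the continuity of $H$ is used in the proof of Proposition 4.1 there. Apart from this, our assumptions follow from those of \cite{LT}.

Let $\mathcal U$ be the set of progressively measurable $U$-valued processes. An \emph{initial pair} $(\tau,\zeta)$ consists of a stopping time $\tau$ and an $\F_\tau$-measurable $\zeta$ with values in $\bar D$. By \eqref{ball} and Lemma \ref{ell}, for each $u\in\mathcal U$ equation \eqref{sde} has a unique strong solution $(X^{\tau,\zeta;u},K^{\tau,\zeta;u})$ with $X_\tau=\zeta$ and $K_\tau=0$. See \cite{LS,Sa}, and \cite[Theorem 4.1]{GSV} and \cite[Section 3]{BLL} for random data. Set
\[
\cL^u\varphi=\partial_t\varphi+b(\cdot,u)\cdot D\varphi+\tfrac12\tr(\sigma\sigma^T(\cdot,u)D^2\varphi).
\]
It\^o's formula for $\ell(X)$ bounds $K_T$ by a constant plus a stochastic integral with bounded integrand. Therefore
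\begin{equation}\label{expK}
E[e^{\lambda K_T}\mid\F_\tau]\le C_\lambda\quad\text{for all }\lambda,\text{ uniformly in }(\tau,\zeta,u).
\end{equation}
By Lemma \ref{pz}, equation \eqref{bsde} has a unique solution $(Y^{\tau,\zeta;u},Z^{\tau,\zeta;u})$.

We use Peng's backward semigroup \cite{Pe}. For a stopping time $\theta\ge\tau$ and a bounded $\F_\theta$-measurable $\xi$, let $G^{\tau,\zeta;u}_\theta[\xi]$ be the value at $\tau$ of the solution of \eqref{bsde} on $[\tau,\theta]$ with terminal condition $Y_\theta=\xi$. For $\varphi\in C^2$ put
\[
F^\varphi(t,x,u)=\cL^u\varphi+f(t,x,\varphi,\sigma^TD\varphi,u),\qquad R^\varphi(t,x,\nu)=\nu\cdot D\varphi+g(t,x,\nu,\varphi).
\]

\begin{lemma}\label{lin}
Write $G=G^{\tau,\zeta;u}_\theta$. Then
\begin{align}
G[\xi]-G[\xi']&=E[\Gamma_\theta(\xi-\xi')\mid\F_\tau],\label{lin1}\\
G[\xi]-\varphi(\tau,\zeta)&=E\Big[\Gamma_\theta\big(\xi-\varphi(\theta,X_\theta)\big)+\int_\tau^\theta\Gamma_s\big(F^\varphi\,ds+R^\varphi\,dK_s\big)\Bigm|\F_\tau\Big].\label{lin2}
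\end{align}
In each formula $\Gamma$ is a positive process with $E[\Gamma_\theta|\F_\tau]\ge c_1$ and $E[\sup_s\Gamma_s^2|\F_\tau]\le C$. The constants $c_1,C>0$ depend only on $D,b,\sigma,L,T$.
\end{lemma}

\begin{proof}
By It\^o's formula, $(\varphi,\sigma^TD\varphi)(s,X_s)$ solves the GBSDE with coefficients $f-F^\varphi$ and $g-R^\varphi$. In either case, subtract the two equations. Write the increments of $f$ and $g$ as $\alpha\,\delta Y+\beta\cdot\delta Z$ and $\alpha'\delta Y$, with $|\alpha|,|\alpha'|,|\beta|\le L$. Apply It\^o's formula to $\Gamma\,\delta Y$, where
\[
\log\Gamma_s=\int_\tau^s(\alpha-\tfrac12|\beta|^2)\,dr+\int_\tau^s\alpha'\,dK+\int_\tau^s\beta\cdot dB .
\]
By \eqref{expK}, all conditional moments of $\sup\Gamma$ are bounded. Hence the stochastic integrals are martingales and the formulas follow. The lower bound follows from Jensen's inequality, since $E[\log\Gamma_\theta|\F_\tau]\ge-C$.
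\end{proof}

Define
\[
\bW(\tau,\zeta)=\esssup_{u\in\mathcal U}Y_\tau^{\tau,\zeta;u},
\]
and let $W$ be the restriction of $\bW$ to deterministic initial pairs. At this stage we do not claim that $W$ is deterministic, or that $\bW$ is obtained from $W$ by substitution.

\begin{lemma}\label{term}
For $0<\eta\le1$ and every initial pair, $|\bW(\tau,\zeta)-\Phi(\zeta)|\le C\eta+C_\eta(T-\tau)$ a.s.
\end{lemma}

\begin{proof}
Take a smooth $\Phi'$ with $\|\Phi-\Phi'\|\le\eta$. Let $A=\|D\Phi'\|+\sup\{|g|:|y|\le\|\Phi\|+2\}$, and take $\ell$ from Lemma \ref{ell} with $A\|\ell\|\le\eta$. The functions $\varphi_\pm=\Phi'\mp A\ell$ satisfy $\pm R^{\varphi_\pm}\le0$, $|F^{\varphi_\pm}|\le C_\eta$ and $\|\varphi_\pm-\Phi\|\le2\eta$. Now apply \eqref{lin2} with $\theta=T$.
\end{proof}

\begin{theorem}[DPP]\label{dpp}
Under {\rm(H2.1)}, {\rm(H3.1)} and {\rm(H3.2)}, for every initial pair and every family of stopping times $\theta^u\ge\tau$,
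\[
\bW(\tau,\zeta)=\esssup_{u\in\mathcal U}G^{\tau,\zeta;u}_{\theta^u}\big[\bW(\theta^u,X^{\tau,\zeta;u}_{\theta^u})\big].
\]
\end{theorem}

\begin{proof}
Fix $u$, and write $\theta=\theta^u$, $X=X^{\tau,\zeta;u}$ and $G=G^{\tau,\zeta;u}_\theta$. By uniqueness for \eqref{sde} and \eqref{bsde}, and by \eqref{lin1},
\[
Y^{\tau,\zeta;u}_\tau=G[Y_\theta^{\theta,X_\theta;u}]\le G[\bW(\theta,X_\theta)].
\]
Conversely, $\bW(\theta,X_\theta)=\sup_iY_\theta^{\theta,X_\theta;u^i}$ for some sequence $(u^i)$. Choose an $\F_\theta$-measurable partition $(A_i)$ such that the $i$th term is within $\ve$ of the supremum on $A_i$. Let $u'$ equal $u$ before $\theta$, and equal $u^i$ on $A_i$ from $\theta$ on. Uniqueness and \eqref{lin1} give $Y_\tau^{\tau,\zeta;u'}\ge G[\bW(\theta,X_\theta)]-C\ve$. Let $\ve\to0$.
\end{proof}

Let $\mathcal G\subset Q\times\R$ be the closure of the union, over all initial pairs, of the supports of the laws of $(\tau,\zeta,\bW(\tau,\zeta))$. By Lemma \ref{term} it is compact, and it projects onto $Q$. Set
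\[
\overline W(t,x)=\max\{y:(t,x,y)\in\mathcal G\},\qquad \underline W(t,x)=\min\{y:(t,x,y)\in\mathcal G\}.
\]
These deterministic functions are upper and lower semicontinuous, respectively. Both equal $\Phi$ at $t=T$, by Lemma \ref{term}. For every initial pair,
\begin{equation}\label{sandwich}
\underline W(\tau,\zeta)\le\bW(\tau,\zeta)\le\overline W(\tau,\zeta)\quad\text{a.s.}
\end{equation}

\section{Viscosity solutions of related HJB equations}

Throughout this section (H2.1) and (H3.1) hold, and the costs satisfy (H3.2). For a function $v$, let $v^*$ and $v_*$ be its upper and lower semicontinuous envelopes.

\begin{definition}
A bounded upper semicontinuous function $v$ on $Q$ is a \emph{subsolution} of \eqref{hjb} if $v(T,\cdot)\le\Phi$ and the following holds. Whenever $\varphi\in C^2$ and $v-\varphi$ has a local maximum on $Q$ at $(t,x)$ with $t<T$, either
\[
\partial_t\varphi+H(t,x,v,D\varphi,D^2\varphi)\ge0,
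\]
or $x\in\partial D$ and $\nu\cdot D\varphi+g^*(t,x,\nu,v)\ge0$ for some unit $\nu\in N(x)$.

\emph{Supersolutions} are defined with lower semicontinuity, local minima, $g_*$, and the three inequalities reversed. A bounded function $v$ is a \emph{viscosity solution} if $v^*$ is a subsolution and $v_*$ is a supersolution.
\end{definition}

For smooth $D$ and continuous $g$ and $v$, this is the notion used in \cite{LT}. By \eqref{fermat}, a $C^2$ function that satisfies the sub- or supersolution inequalities classically, for all normals, satisfies them in the viscosity sense.

\begin{proposition}\label{exist}
$\overline W$ is a subsolution and $\underline W$ is a supersolution of \eqref{hjb}.
\end{proposition}

\begin{proof}
Suppose that the subsolution property fails at $(t_0,x_0)$ for some $\varphi$. We may assume that the maximum of $\overline W-\varphi$ there is strict and equal to $0$. Since $H$ is continuous and $\bN$ is compact, there is a relatively open ball $\cO\subset Q$ about $(t_0,x_0)$, of radius less than $T-t_0$, in which $F^\varphi\le0$ for all $u$ and $R^\varphi\le0$ for all $\nu$. We can also arrange that $\overline W\le\varphi-\eta$ on the relative boundary of $\cO$, for some $\eta>0$.

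Given an initial pair, let $\theta^u$ be the exit time of $(s,X_s^{\tau,\zeta;u})$ from $\cO$. Theorem \ref{dpp}, \eqref{sandwich} and \eqref{lin2} give
\[
\bW(\tau,\zeta)\le\varphi(\tau,\zeta)-c_1\eta\quad\text{a.s. on }\{(\tau,\zeta)\in\cO\}.
\]
Hence the relatively open set $\{(t,x,y):(t,x)\in\cO,\ y>\varphi(t,x)-c_1\eta\}$ does not meet $\mathcal G$. But it contains $(t_0,x_0,\overline W(t_0,x_0))$, a contradiction.

If the supersolution property fails, we find in the same way $\cO$, $\eta$ and one $u_0\in U$ such that $F^\varphi(\cdot,u_0)\ge0$ and $R^\varphi\ge0$ in $\cO$, and $\underline W\ge\varphi+\eta$ on its relative boundary. The constant control $u_0$ in Theorem \ref{dpp} gives $\bW(\tau,\zeta)\ge\varphi(\tau,\zeta)+c_1\eta$ on $\{(\tau,\zeta)\in\cO\}$. This again contradicts the definition of $\mathcal G$.
\end{proof}

We turn to uniqueness. Let $\bar U$ be the closure of $\{(b,\sigma)(\cdot,\cdot,u):u\in U\}$ in the uniform norm. It is compact by the Arzel\`a--Ascoli theorem. We keep the notation $b(t,x,u)$, $\sigma(t,x,u)$, $\cL^u$ for $u\in\bar U$. Then $\mathcal M(t,x)=\{\Pi_x\sigma(t,x,u):u\in\bar U\}$.

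\begin{definition}
A \emph{flux pair} consists of finite nonnegative measures $\mu$ on $Q\times\bar U$ and $m$ on $S$ such that, for some $C$,
\begin{equation}\label{flux}
\Big|\int\cL^u\varphi\,d\mu+\int\nu\cdot D\varphi\,dm\Big|\le C\|\varphi\|\qquad\text{for all }\varphi\in C^2 .
\end{equation}
We say that \textbf{(E)} holds if $m(S\setminus S_e)=0$ for every flux pair.
\end{definition}

For example, by It\^o's formula the expected occupation measures of a solution of \eqref{sde}, with respect to $ds$ and $dK_s$, form a flux pair. Condition (E) does not involve the costs.

Disintegrate $m=m_0(dt,dx)\,m_{t,x}(d\nu)$ with probability measures $m_{t,x}$, and put
\[
\bar\nu(t,x)=\int\nu\,m_{t,x}(d\nu)\in N(x).
\]
This vector is nonzero by Lemma \ref{ell}.

\begin{lemma}\label{graph}
If $\bar\nu$ lies $m_0$-a.e.\ on an extreme ray of $N(x)$, then $m$-a.e.\ $\nu$ is extreme and equals $\bar\nu(t,x)$. Under {\rm(E)} this hypothesis holds for every flux pair.
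\end{lemma}

\begin{proof}
For every Borel set $A$, the integrals of $\nu$ against $m_{t,x}$ over $A$ and over its complement lie in $N(x)$ and add up to $\bar\nu$. If the ray of $\bar\nu$ is extreme, both lie on it. Hence $m_{t,x}$ is a Dirac mass. For the second assertion, apply (E) to the flux pair obtained by replacing $m_{t,x}$ with $|\bar\nu|\delta_{\bar\nu/|\bar\nu|}$.
\end{proof}

Put $\cP^u\varphi=\cL^u\varphi+L|\sigma^T(\cdot,u)D\varphi|$. The next lemma provides the corrector.

\begin{lemma}\label{corr}
Assume {\rm(E)}. Let $h$ be a bounded function on $S$ that is continuous at each point of $S_e$, and let $\eta>0$. Then there are $w\in C^2$ and a smooth vector field $\gamma(t,x)$ such that
\begin{gather*}
0\le w\le\eta\quad\text{and}\quad\cP^uw\le\eta\qquad\text{on }Q\times\bar U,\\
\nu\cdot Dw+\max\{h^*-\gamma\cdot\nu,\ \gamma\cdot\nu-h_*\}\le\eta\qquad\text{on }S .
\end{gather*}
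\end{lemma}

\begin{proof}
Let $\mathcal K$ be the disjoint union of $Q\times\bar U$, two copies of $S$ and two copies of $Q$. On this compact space consider the functions
\[
\mathcal A(w,\gamma)=(\cL^uw,\ \nu\cdot(Dw-\gamma),\ \nu\cdot(Dw+\gamma),\ w,\ -w),\qquad \beta=(0,h^*,-h_*,0,0).
\]
We claim that for each $\ve>0$ some pair $(w,\gamma)$ satisfies $\mathcal A(w,\gamma)+\beta<\ve$.

Suppose not. The convex set $\{k\in C(\mathcal K):k+\beta<\ve\}$ is open, since $\beta$ is upper semicontinuous, and it misses the range of the linear map $\mathcal A$. By the Hahn--Banach theorem, some measure $\pi=(\mu,m^+,m^-,\lambda^+,\lambda^-)$ annihilates that range and is negative on that set. The set is stable under subtraction of nonnegative functions, so $\pi\ge0$. Test with $k=\ve/2-\beta_j$, where the continuous functions $\beta_j$ decrease to $\beta$. This gives
\begin{equation}\label{sep}
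\int h^*\,dm^+-\int h_*\,dm^->0 .
\end{equation}
Taking $\gamma=0$ shows that $(\mu,m^++m^-)$ is a flux pair. By Lemma \ref{graph}, both $m^+$ and $m^-$ are carried by one graph $\nu=\bar\nu(t,x)$ inside $S_e$, where $h^*=h_*$. Taking $w=0$ shows that $\int\gamma\cdot\nu\,dm^+=\int\gamma\cdot\nu\,dm^-$ for smooth $\gamma$, hence for bounded Borel $\gamma$. The choice $\gamma=h^*(t,x,\bar\nu)\bar\nu$ contradicts \eqref{sep}. The claim is proved.

Add $\ve$ to $w$, so that $0<w<2\ve$ on $Q$. Let $\tilde w=q(w)$ with $q(r)=2r-r^2/(4\ve)$. Then $0\le\tilde w\le4\ve$ and $1\le q'(w)\le2$, and
\[
\cP^u\tilde w\le2\ve-\frac{|\sigma^TDw|^2}{4\ve}+2L|\sigma^TDw|\le(2+4L^2)\ve .
\]
The maximum $M$ in the statement is nonnegative, so $\nu\cdot D\tilde w\le q'(w)(\ve-M)\le2\ve-M$. Thus $(\tilde w,\gamma)$ has the required properties for small $\ve$.
\end{proof}

\begin{proposition}\label{comp}
Under {\rm(E)}, every subsolution $v_1$ and every supersolution $v_2$ of \eqref{hjb} satisfy $v_1\le v_2$.
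\end{proposition}

\begin{proof}
\emph{Step 1: localization.} Fix $\ell$ from Lemma \ref{ell}. For large $\lambda$, the function $\mathcal E=e^{\lambda(T-t)-(L+1)\ell(x)}$ satisfies $\cP^u\mathcal E\le-(L+1)\mathcal E$ on $Q$ and $\nu\cdot D\mathcal E\le-(L+1)\mathcal E$ on $S$. Suppose that $M=\max_Q(v_1-v_2)/\mathcal E$ is positive. It is attained at some $(t_0,x_0)$ with $t_0<T$. Write $v_1(t_0,x_0)=y_0+\Delta$ and $v_2(t_0,x_0)=y_0-\Delta$, and set
\[
\psi=\tfrac12M\mathcal E+|t-t_0|^4+|x-x_0|^4 .
\]
Then $v_1-v_2-2\psi$ has the strict maximum $0$ at $(t_0,x_0)$. In a relatively open neighbourhood $\cO\subset\{t<T\}$ of this point, both $\cP^u\psi$ and $\nu\cdot D\psi$ are at most $-(L+\frac12)\Delta$.

Apply Lemma \ref{corr} to $h=g(\cdot,y_0)$ with $\eta\le\Delta/8$, and put $\chi=\psi+w$. In $\cO$,
\begin{equation}\label{chi}
\cP^u\chi\le-(L+\tfrac38)\Delta,\qquad
\nu\cdot D\chi+\max\{h^*-\gamma\cdot\nu,\gamma\cdot\nu-h_*\}\le-(L+\tfrac38)\Delta .
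\end{equation}
At a maximum point of $v_1-v_2-2\chi$ we have $v_1-v_2-2\psi\ge-2\eta$. By strictness and semicontinuity, we can fix $\eta$ so small that every such point lies in $\cO$ and satisfies
\begin{equation}\label{values}
L|v_i-y_0|<(L+\tfrac14)\Delta,\qquad i=1,2 .
\end{equation}

\emph{Step 2: doubling of variables.} As in \cite{LS}, let $\rho(x,x')=e^{-2c_0(\ell(x)+\ell(x'))}|x-x'|^2$. By \eqref{ball}, $\nu\cdot D_x\rho\le0$ if $(x,\nu)\in\bN$, and $\nu\cdot D_{x'}\rho\le0$ if $(x',\nu)\in\bN$. Let $(t,x,t',x')$ maximize $v_1(t,x)-v_2(t',x')-\Xi$ over $Q^2$, where
\[
\Xi=\chi(t,x)+\chi(t',x')-\gamma(t,x)\cdot(x-x')+\frac{\rho(x,x')}{\ve}+\frac{|t-t'|^2}{\delta}.
\]
Let first $\delta\to0$ and then $\ve\to0$, along subsequences; $o(1)$ refers to this iterated limit. By the usual penalization argument \cite[Proposition 3.7]{CIL}, $|x-x'|^2/\ve\to0$, both points tend to a maximum point of $v_1-v_2-2\chi$, and the values of $v_1$ and $v_2$ converge to their values there. So \eqref{chi} and \eqref{values} apply. For all unit normals at $x$ and at $x'$, respectively, they give
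\begin{align*}
\nu\cdot D_x\Xi+g^*(t,x,\nu,v_1(t,x))&\le-\Delta/8+o(1),\\
-\nu\cdot D_{x'}\Xi+g_*(t',x',\nu,v_2(t',x'))&\ge\Delta/8-o(1).
\end{align*}
The boundary alternatives in the definition are therefore excluded.

\emph{Step 3: the equation.} The viscosity inequalities extend to the closures of the semijets, because $H$ is continuous and $\bN$ is compact. Apply the theorem of sums \cite[Theorem 3.2]{CIL} on $Q\times Q$ and keep the spatial blocks. We obtain symmetric matrices with $\operatorname{diag}(A_1,-A_2)\le D^2_{(x,x')}\Xi+\ve I$ and
\[
0\le\partial_t\Xi+\partial_{t'}\Xi+H(t,x,v_1,D_x\Xi,A_1)-H(t',x',v_2,-D_{x'}\Xi,A_2).
\]
Neither $\partial_t\Xi+\partial_{t'}\Xi$ nor the spatial derivatives of $\Xi$ involve $\delta$. After using the matrix inequality, we may thus replace $t'$ by $t$ in $b,\sigma,f$, with an error that vanishes as $\delta\to0$. Hence
\begin{equation}\label{last}
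0\le\sup_u\mathcal D^u\Xi+L|v_1(t,x)-v_2(t',x')|+o(1).
\end{equation}
Here, with $b,\sigma$ evaluated at $(t,x,u)$, with $b',\sigma'$ evaluated at $(t,x',u)$, and with $\hat\sigma=\binom{\sigma}{\sigma'}$,
\[
\mathcal D^u\Xi=(\partial_t+\partial_{t'}+b\cdot D_x+b'\cdot D_{x'})\Xi+\tfrac12\tr(\hat\sigma\hat\sigma^TD^2_{(x,x')}\Xi)+L|\hat\sigma^TD_{(x,x')}\Xi| .
\]
The operator $\mathcal D^u$ is subadditive and vanishes on $|t-t'|^2$. The Lipschitz continuity of $b$ and $\sigma$ gives $\mathcal D^u(-\gamma\cdot(x-x'))\le C|x-x'|$ and $\mathcal D^u\rho\le C|x-x'|^2$. By \eqref{chi} and \eqref{values}, the right side of \eqref{last} is at most
\[
-2(L+\tfrac38)\Delta+2(L+\tfrac14)\Delta+o(1)=-\Delta/4+o(1),
\]
a contradiction.
\end{proof}

For the converse we take $f=\Phi=0$ and $g$ independent of $y$. Let $\mathcal S_g$ be the set of $\varphi\in C^2$ such that $\cL^u\varphi<0$ on $Q\times\bar U$, $\nu\cdot D\varphi+g^*<0$ on $S$, and $\varphi(T,\cdot)>0$ on $\bar D$. Perron's method works within this class.

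\begin{lemma}\label{perron}
The family $\mathcal S_g$ is directed downwards, and $w_g=\inf\mathcal S_g$ is a viscosity solution of \eqref{hjb}.
\end{lemma}

\begin{proof}
Let $\beta$ be smooth and convex with $\beta(r)=|r|$ for $|r|\ge\ve$, and put
\[
\varphi_1\wedge_\ve\varphi_2=\tfrac12\big(\varphi_1+\varphi_2-\beta(\varphi_1-\varphi_2)\big).
\]
This function lies between $\min(\varphi_1,\varphi_2)-\ve$ and $\min(\varphi_1,\varphi_2)$. Its first derivatives are a convex combination of those of $\varphi_1$ and $\varphi_2$, and its Hessian is at most the same combination of their Hessians. So it belongs to $\mathcal S_g$ if $\varphi_1$ and $\varphi_2$ do and $\ve$ is small.

Every subsolution lies below every $\varphi\in\mathcal S_g$, as one sees by testing with $\varphi$ at a positive maximum of the difference. Take $A>\sup|g|$ and $\ell$ with $A\|\ell\|\le\eta$. For large $C_\eta$, the function $2\eta-A\ell+C_\eta(T-t)$ belongs to $\mathcal S_g$ and its negative is a subsolution. Thus $|w_g|\le3\eta+C_\eta(T-t)$, which gives the terminal conditions.

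The function $w_g$ is an infimum of continuous supersolutions. Hence it is upper semicontinuous, and $(w_g)_*$ is a supersolution \cite[Lemma 4.2]{CIL}. Suppose that the subsolution property fails at a point $(t_0,x_0)$ where $w_g-\varphi$ has the strict local maximum $0$. Then $\varphi$ satisfies both strict differential inequalities in a closed ball of $Q$ about that point, of radius $r<T-t_0$. For small $r$ and some $\eta>0$, we have $w_g\le\varphi-3\eta$ on the closed annulus with radii $r/2$ and $r$. By directedness and compactness, some $\varphi_1\in\mathcal S_g$ satisfies $\varphi_1<\varphi-2\eta$ there. Replace $\varphi_1$ inside the ball by $\varphi_1\wedge_\eta(\varphi-\eta)$, which agrees with $\varphi_1$ near the annulus. This produces an element of $\mathcal S_g$ that is smaller than $w_g$ at $(t_0,x_0)$, a contradiction.
\end{proof}

\begin{proposition}\label{nec}
If {\rm(E)} fails, then \eqref{hjb} has more than one viscosity solution for $f=\Phi=0$ and some $g$ satisfying {\rm(H3.2)}. One can take $g$ Lipschitz if $\bN_e$ is closed, and $g=1$ if $U$ is a single point.
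\end{proposition}

\begin{proof}
Take a flux pair and a compact set $\Sigma\subset\bN\setminus\bN_e$ with $m([0,T]\times\Sigma)>0$. Let $g=\mathbf 1_\Sigma$, or $g=\dist(\cdot,\bN_e)$ if $\bN_e$ is closed. Then $g\ge0$, $g$ is continuous and zero at extreme normals, and $\int g\,dm>0$.

The function $0$ is a subsolution. It is also a supersolution: it is one for the boundary cost $0$, and if $\nu\cdot p\le0$ for some unit normal at $x$, the same holds for some extreme normal at $x$. If the solution were unique, then $w_g=0$. By directedness and Dini's theorem there would be $\varphi_j\in\mathcal S_g$ with $\|\varphi_j\|\to0$. Then \eqref{flux} gives
\[
\int g\,dm\le-\int\nu\cdot D\varphi_j\,dm\le\int\cL^u\varphi_j\,d\mu+C\|\varphi_j\|\le C\|\varphi_j\|\to0,
\]
a contradiction.

If $U$ is a single point, the equation is linear, so $w_1$ and $-w_{-1}$ both solve the problem with $g=1$. If they coincide, there are $\varphi_j\in\mathcal S_1$ and $\varphi_j'\in\mathcal S_{-1}$ with $\|\varphi_j+\varphi_j'\|\to0$. We have
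\[
0<-\nu\cdot D\varphi_j-1\le-\nu\cdot D(\varphi_j+\varphi_j'),
\]
and the $m$-integral of the right side tends to $0$ as above. At a normal of the form \eqref{nonext}, however, $-\nu\cdot D\varphi_j-1\ge\alpha_1+\alpha_2-1>0$ for all $j$. Fatou's lemma gives $m(S\setminus S_e)=0$, a contradiction.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Under {\rm(H2.1)} and {\rm(H3.1)} the following are equivalent.
\begin{itemize}
\item[\rm(i)] Condition {\rm(E)} holds.
\item[\rm(ii)] For all $(f,g,\Phi)$ satisfying {\rm(H3.2)}, every subsolution of \eqref{hjb} lies below every supersolution.
\item[\rm(iii)] For all $(f,g,\Phi)$ satisfying {\rm(H3.2)}, the value function $W$ is deterministic and continuous, and it is the unique viscosity solution of \eqref{hjb}.
\end{itemize}
In that case $\bW(\tau,\zeta)=W(\tau,\zeta)$ a.s.\ for every initial pair, so $W$ satisfies the DPP at stopping times. If $\bN_e$ is closed or $U$ is a single point, the equivalence also holds when only continuous $g$ are admitted.
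\end{theorem}

\begin{proof}
Proposition \ref{comp} shows that (i) implies (ii). Under (ii), Proposition \ref{exist} gives $\overline W\le\underline W$. So the two functions coincide and are continuous, and \eqref{sandwich} identifies them with the value. Uniqueness follows by applying (ii) to envelopes. Finally, (iii) implies (i) by Proposition \ref{nec}.
\end{proof}

\begin{remark}
The set $\bN_e$ is closed for convex polytopes, where it consists of the normals to the closed facets. It is also closed whenever $d=2$. Indeed, each point then has at most two extreme normals, so it suffices to consider $(x_j,\nu_j)\to(x,\nu)$ with $x_j\ne x$ and $(x_j-x)/|x_j-x|\to e$. By \eqref{ball}, $e\cdot\nu'\ge0$ on $N(x)$ and $e\cdot\nu\le0$. So $\nu$ spans the face $N(x)\cap e^\perp$. For a controlled system with $\bN_e$ not closed, we do not know whether uniqueness for continuous $g$ alone implies (E).
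\end{remark}

\begin{remark}
If $g=\gamma(t,x,y)\cdot\nu$ with $\gamma$ continuous, for instance if $g=0$, the conclusion of Lemma \ref{corr} holds with $w=0$. For such costs, comparison and the characterization of $W$ hold without (E).
\end{remark}

\begin{theorem}\label{pointwise}
Assume {\rm(H2.1)} and {\rm(H3.1)}.
\begin{itemize}
\item[\rm(i)] Condition {\rm(P)} implies {\rm(E)}. In particular, the conclusions of Theorem \ref{main} hold if all matrices in $\mathcal M(t,x)$ have rank at least two whenever $x$ is singular. This includes the case where $\sigma\sigma^T$ is uniformly positive definite and the case where $D$ has no singular point.
\item[\rm(ii)] If $D$ is a convex polytope and $\sigma=\sigma(u)$, then {\rm(E)} holds for all drifts $b$ if and only if {\rm(P)} holds.
\item[\rm(iii)] If $D$ has a singular point, then uniqueness fails for $\sigma=0$, $f=\Phi=0$, $g=1$ and some constant drift.
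\end{itemize}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{walsh} in the Appendix and (P), for every flux pair $\bar\nu$ lies $m_0$-a.e.\ on an extreme ray. Lemma \ref{graph} gives (E).

(ii) Suppose that (P) fails at $x_0$, and write $V=V(x_0)$. Near $x_0$, the set $\bar D$ coincides with $x_0+V^\perp+N^*(x_0)$, and $N(x_0+z)=N(x_0)$ for small $z\in V^\perp$. Let $\chi\ge0$ be a nonzero smooth function with compact support in $(0,T)\times V^\perp$, vanishing unless $|z|$ is small. For a non-extreme unit normal $\nu_0$ at $x_0$, let $m$ be the measure $\chi\,dt\,dz$ placed on the points $(t,x_0+z,\nu_0)$. We complete $m$ to a flux pair.

If (a) fails, then $\Pi_{x_0}\sigma(u)=0$ for some $u\in\bar U$. Take any such $\nu_0$ and $b=-\nu_0$, and let $\mu$ be $\chi\,dt\,dz$ placed on $(t,x_0+z,u)$. In \eqref{flux} the drift cancels the boundary term. The remaining derivatives are in $t$ and $z$, and can be moved onto $\chi$.

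If (b) fails, choose $\nu_0=\sum_ip_ie_i$, a finite sum with $p_i>0$, $e_i\in N^*(x_0)$ and $\Pi_{x_0}\sigma(u_i)=e_iq_i^T\ne0$. Take $b=0$. Let $\beta\ge0$ be smooth on $[0,\infty)$, with $\beta(0)=1$ and support close to $0$. Let $\mu_i$ be the measure $2p_i|q_i|^{-2}\chi(t,z)\beta(s)\,dt\,dz\,ds$ placed on $(t,x_0+z+se_i,u_i)$. In the coordinates $(t,z,s)$, the operator $\cL^{u_i}$ equals $\frac12|q_i|^2\partial_s^2$ plus terms that each contain a derivative in $t$ or $z$. Integration by parts gives
\[
\int\cL^{u_i}\varphi\,d\mu_i=-p_i\int e_i\cdot D\varphi(t,x_0+z)\,\chi\,dt\,dz+O(\|\varphi\|).
\]
So $(\sum_i\mu_i,m)$ is a flux pair. In both cases (E) fails.

(iii) Let $(x_0,\nu_0)\in\bN\setminus\bN_e$ and $b=-\nu_0$. The measures $dt\otimes\delta_{x_0}$ and $dt\otimes\delta_{(x_0,\nu_0)}$ form a flux pair. Apply Proposition \ref{nec}.
\end{proof}

The next two examples have no control, $f=\Phi=0$ and $g=1$. Thus $W(t,x)=E[K_T^{t,x}]$. We write $K^i$ for the total variation of the reflection term in the $i$th coordinate.

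\begin{example}[A continuum of continuous solutions]\label{ex1}
Let $D=(0,1)^2$, $b=0$ and $\sigma=(1,1)^T$. The coordinates are reflected Brownian motions in $[0,1]$ with the same driver. Until they meet, their distance decreases by $dK^1+dK^2$. In this period they can be on the boundary together only when their distance is $1$, so $dK=dK^1+dK^2$. After they meet they stay equal, and $dK=(dK^1+dK^2)/\sqrt2$. Hence
\[
K_T=\frac{K^1_T+K^2_T}{\sqrt2}+\Big(1-\frac1{\sqrt2}\Big)\big(|x_1-x_2|-|X^1_T-X^2_T|\big).
\]
It\^o's formula gives $EK^i_T=E[X^i_T(1-X^i_T)]-x_i(1-x_i)+T-t$. Therefore, for $0\le\kappa\le1$, the function
\[
W_\kappa(t,x)=E\big[(1-\kappa)K_T+\kappa(K_T^1+K_T^2)\big]
\]
is continuous. It is the value for the boundary cost $g_\kappa(\nu)=1-\kappa+\kappa(|\nu_1|+|\nu_2|)$. By the strong Markov property it coincides with both envelopes, so by Proposition \ref{exist} it is a viscosity solution for $g_\kappa$.

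We have $1\le g_\kappa(\nu)\le|\nu_1|+|\nu_2|$. So $\nu\cdot p+g_\kappa(\nu)\le0$ implies $\nu\cdot p+1\le0$, while $\nu\cdot p+g_\kappa(\nu)\ge0$ implies $\nu'\cdot p+1\ge0$ for the normal $\nu'$ of an adjacent side. Thus every $W_\kappa$ is also a viscosity solution for $g=1$. On the diagonal, $W_\kappa=(\sqrt2(1-\kappa)+2\kappa)EK^1_T$, so these solutions are distinct.
\end{example}

\begin{example}[A discontinuous value function]\label{ex2}
Let $D=(0,1)^2\times(-1,1)$, $b=(-1,-1,0)$ and $\sigma=\operatorname{diag}(x_3,x_3,0)$. The solution starting at the origin stays there, so $W(t,0)=\sqrt2\,(T-t)$. Now start at $(0,0,x_3)$ with $x_3\ne0$. Then $X^1$ and $X^2$ are independent, and each has a density at times $s>t$. So $dK^1$ and $dK^2$ are mutually singular, and $K=K^1+K^2$. Since $K_T^i\ge T-t-x_3(B_T^i-B_t^i)$, we get $W(t,(0,0,x_3))\ge2(T-t)$.
\end{example}

\section{Appendix}

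\subsection{The singular part of the boundary}

The following lemma is a version of Zaj\'\i\v cek's covering theorem \cite{Za}. We include the proof because we need the information on derivatives.

\begin{lemma}\label{cover}
The singular points are covered by countably many Borel sets $\Sigma\subset\partial D$ with the following property. There is a map $\Psi:\R^d\to\R^k$ whose components are differences of finite convex functions, each differentiable at every point of $\Sigma$, such that $\Psi=0$ on $\Sigma$ and the rows of $D\Psi(x)$ form a basis of $V(x)$ for $x\in\Sigma$.
\end{lemma}

\begin{proof}
For large $C$, the function $\Theta=\max(-\phi,0)+C|x|^2$ is convex and superlinear. At $x\in\partial D$ its subdifferential is $\partial\Theta(x)=2Cx-[0,1]\partial\phi(x)$, whose affine hull is parallel to $V(x)$.

Choose $k$ of the coordinates, write $x=(y,z)\in\R^k\times\R^{d-k}$, and let $\pi x=y$. Choose $a_0\in\mathbb Q^k$ and a rational $\delta>0$, and let $a_i$ be $a_0$ with $\delta$ added to its $i$th coordinate. Let $\Sigma$ be the set of $x\in\partial D$ for which $\pi:V(x)\to\R^k$ is bijective and $a_0,\dots,a_k\in\pi\partial\Theta(x)$. These countably many Borel sets cover the singular points, because $\pi\partial\Theta(x)$ has nonempty interior when $\pi|_{V(x)}$ is bijective.

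The functions $\Theta_i(z)=\min_y\{\Theta(y,z)-a_i\cdot y\}$ are finite and convex. If $x=(y,z)\in\Sigma$, the minimum is attained at $y$, and
\[
\partial\Theta_i(z)=\{q:(a_i,q)\in\partial\Theta(x)\}.
\]
This set is a single point $q_i$, since $\pi$ is injective on $V(x)$. Put $\Psi_i(y,z)=\delta y_i+\Theta_i(z)-\Theta_0(z)$ for $1\le i\le k$. Then $\Psi_i(x)=0$, and the vectors $D\Psi_i(x)=(a_i,q_i)-(a_0,q_0)$ are linearly independent elements of $V(x)$.
\end{proof}

\subsection{Reflection at singular points}

We write $\cone\cR$ for the convex cone generated by $\cR$, with $\cone\emptyset=\{0\}$.

\begin{proposition}\label{walsh}
Assume {\rm(H2.1)}, {\rm(H3.1)} and part {\rm(a)} of {\rm(P)}. For every flux pair,
\[
\bar\nu(t,x)\in\cone\cR(t,x)\qquad\text{for $m_0$-a.e.\ $(t,x)$ with $x$ singular.}
\]
In particular, under the rank condition of Theorem \ref{pointwise}{\rm(i)}, $m$ does not charge the singular points.
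\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} By Lemma \ref{cover} and Lusin's theorem, it suffices to consider $x$ in a compact set $\Sigma$ with a map $\Psi$ as in that lemma, such that $\partial\phi$ is continuous on $\Sigma$ for the Hausdorff distance. Upper semicontinuity of subdifferentials and compactness give a modulus $\omega_0$ with
\begin{equation}\label{strict}
|D\Psi(x')-D\Psi(x)|\le\omega_0(|x'-x|)
\end{equation}
for $x\in\Sigma$ and almost every $x'$ near $\bar D$. Also $D\Psi(x)$, and hence $\Pi_x$, is continuous on $\Sigma$. By (a), it follows that the graph of $\cR$ over $[0,T]\times\Sigma$ is compact.

A vector $n_0$ in the relative interior of $N(x)$ satisfies $n_0\cdot e>0$ on the compact set $\cR(t,x)$. So $\cone\cR(t,x)$ is closed. If $\bar\nu(t,x)$ is outside this cone, separate them by a vector of $V(x)$ and subtract a small multiple of $n_0$. Since the rows of $D\Psi(x)$ span $V(x)$, we obtain $\xi\in\mathbb Q^k$ with
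\begin{equation}\label{xi}
\xi\cdot D\Psi(x)\bar\nu(t,x)>0,\qquad \xi\cdot D\Psi(x)e<0\quad\text{for all }e\in\cR(t,x).
\end{equation}
It is therefore enough to fix $\xi$ and a compact set $\Lambda\subset[0,T]\times\Sigma$ on which \eqref{xi} holds, and to prove that $m_0(\Lambda)=0$.

Put $\psi=\xi\cdot\Psi$ and $\varrho=\dist(\cdot,\Lambda)$. After scaling $\xi$, we may assume that $|\xi|\le1$ and that $\psi$ is $1$-Lipschitz near $\bar D$. By compactness there is $\kappa\in(0,1]$ with
\begin{equation}\label{kappa}
\xi\cdot D\Psi(x)e\le-2\kappa|D\Psi(x)e|,\qquad(t,x)\in\Lambda,\ e\in\cR(t,x).
\end{equation}
A superscript $\ve$ denotes convolution with a smooth nonnegative kernel supported in the ball of radius $\ve$. We write $a=\sigma\sigma^T$ and $J_\ve=D\Psi^\ve\sigma$, and we use the Frobenius norm for matrices.

\emph{Step 2: convex test functions.} By \eqref{flux}, every smooth $\varphi=\varphi(x)$ satisfies
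\begin{equation}\label{c1}
\Big|\int\tr(aD^2\varphi)\,d\mu\Big|\le C(\|\varphi\|+\|D\varphi\|).
\end{equation}
For convex $\varphi$ the integrand is nonnegative. Hence $\int|\tr(aD^2\Psi_i^\ve)|\,d\mu\le C$, uniformly in $\ve\le1$. Let $q_\delta(y)=(\delta^2+|y|^2)^{1/2}$ on $\R^k$, with $0<\delta\le1$. Apply \eqref{c1} to $q_\delta(\Psi^\ve)$. Since $|Dq_\delta|\le1$, the chain rule yields
\[
\int\tr\big(D^2q_\delta(\Psi^\ve)J_\ve J_\ve^T\big)\,d\mu\le C .
\]
Now $D^2q_\delta(y)=q_\delta^{-3}(\delta^2I+|y|^2P_y)$, where $P_y$ is the orthogonal projection onto $y^\perp$. Fatou's lemma along a sequence $\ve\to0$ gives, uniformly in $\delta$,
\begin{equation}\label{key}
\int\liminf_{\ve\to0}\frac{\delta^2|J_\ve|^2+|\Psi|^2|P_\Psi J_\ve|^2}{(\delta^2+|\Psi|^2)^{3/2}}\,d\mu\le C .
\end{equation}
By (a), \eqref{strict} and compactness, $|J_\ve|$ is bounded away from zero when $\varrho$ and $\ve$ are at most some $r_0>0$. The first term in \eqref{key}, together with $|\Psi|\le C\varrho$, then gives for small $\delta$
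\begin{equation}\label{tube}
\mu(\varrho\le r_0,\ |\Psi|\le\delta)\le C\delta,\qquad \mu(\varrho\le\delta)\le C\delta .
\end{equation}

\emph{Step 3: a smaller bound away from the directions in $\cR$.} Fix $R\ge1$. We claim that for some $r_1>0$ we have $|P_\Psi J_\ve|\ge r_1$, for all $u\in\bar U$ and $\ve\le r_1$, on the set
\[
\mathcal B=\{(t,x)\in Q:\ \Psi\ne0,\ \varrho\le\min(r_1,R|\Psi|),\ \psi\ge-\kappa|\Psi|\}.
\]
Otherwise, take a counterexample $(t_j,x_j,u_j,\ve_j)$ for each $r_1=1/j$, and a nearest point $(\bar t_j,\bar x_j)\in\Lambda$. Along a subsequence,
\[
(t_j,x_j,u_j)\to(t,x,u)\in\Lambda\times\bar U,\qquad \frac{x_j-\bar x_j}{|\Psi(x_j)|}\to p,\qquad\frac{\Psi(x_j)}{|\Psi(x_j)|}\to v .
\]
By \eqref{strict}, $D\Psi(x)p=v$ and $P_vD\Psi(x)\sigma(t,x,u)=0$. Every unit normal at $x$ is a limit of unit normals at $\bar x_j$. So \eqref{ball} shows that $e=\Pi_xp$ belongs to $N^*(x)$. The map $D\Psi(x)=D\Psi(x)\Pi_x$ is injective on $V(x)$, so by (a) the range of $\Pi_x\sigma(t,x,u)$ is $\R e$. Thus $e/|e|\in\cR(t,x)$, and \eqref{kappa} gives $\xi\cdot v\le-2\kappa$. The definition of $\mathcal B$ gives $\xi\cdot v\ge-\kappa$. This contradiction proves the claim.

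Letting $\delta\to0$ in \eqref{key}, we obtain $\int_{\mathcal B}|\Psi|^{-1}d\mu<\infty$. For small $r$, the set
\[
\mathcal B_r=\{\varrho\le Rr,\ |\Psi|\ge r,\ \psi\ge-\kappa|\Psi|\}
\]
is contained in $\mathcal B\cap\{|\Psi|\le CRr\}$. By dominated convergence,
\begin{equation}\label{small}
\mu(\mathcal B_r)\le CRr\int_{\mathcal B\cap\{|\Psi|\le CRr\}}\frac{d\mu}{|\Psi|}=o(r)\qquad(r\to0).
\end{equation}

\emph{Step 4: the flux on $\Lambda$.} Let $h$ be a smooth, odd, nondecreasing function that is concave on $[0,\infty)$, equals the identity on $[-2,2]$, and is constant on $[3,\infty)$. Let $\chi(t,x)\in[0,1]$ be smooth, equal to $1$ near $\Lambda$ and supported in $\{\varrho\le Rr\}$, with derivatives of order $j=1,2$ bounded by $C(Rr)^{-j}$. We use in \eqref{flux} the function
\[
\varphi_r=r\,h(\psi^r/r)\,\chi .
\]
Below, $C$ does not depend on $r$ or $R$, and $o(1)$ refers to $r\to0$ with $R$ fixed. Note that $|\psi^r-\psi|\le r$, that $\|\varphi_r\|\le Cr$, and that the first derivatives of $\varphi_r$ are bounded. By \eqref{tube}, the first-order terms in $\int\cL^u\varphi_r\,d\mu$ are $o(1)$. For the second-order term,
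\[
\tr(aD^2\varphi_r)=\frac{h''}{r}|\sigma^TD\psi^r|^2\chi+h'\chi\tr(aD^2\psi^r)+2h'\,aD\psi^r\cdot D\chi+rh\tr(aD^2\chi).
\]
We estimate the integrals of the four terms.
\begin{itemize}
\item The first term is negative only where $\psi^r\ge2r$. There $\psi\ge r$, so the point lies in $\mathcal B_r$. By \eqref{small}, the integral is at least $-o(1)$.
\item By \eqref{strict}, $|D^2\psi^r|\le C\omega_0(2Rr)/r$ on $\{\varrho\le Rr\}$. By \eqref{tube}, the second integral is $o(1)$.
\item The third term is bounded by $C/(Rr)$, and it vanishes unless $|\psi|\le4r$ and $\varrho\le Rr$. Such a point either satisfies $|\Psi|\le4r/\kappa$ or lies in $\mathcal B_r$. By \eqref{tube} and \eqref{small}, the integral is at most $C/R+o(1)$ in absolute value.
\item By \eqref{tube}, the fourth integral is at most $Cr(Rr)^{-2}Rr=C/R$ in absolute value.
\end{itemize}
Consequently \eqref{flux} gives $\int\nu\cdot D\varphi_r\,dm\le C/R+o(1)$. The bounded functions $D\varphi_r$ converge pointwise to $D\psi$ on $\Lambda$, by \eqref{strict}, and to $0$ off $\Lambda$. Letting $r\to0$ and then $R\to\infty$, we obtain
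\[
\int_\Lambda\xi\cdot D\Psi(x)\bar\nu(t,x)\,dm_0\le0 .
\]
The integrand is positive by \eqref{xi}, so $m_0(\Lambda)=0$.

Under the rank condition, $\cR(t,x)$ is empty at singular points. Since $\bar\nu\ne0$, the last assertion follows.
\end{proof}

\end{document}
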